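\documentclass[reprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tree}{\mathfrak{t}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Which Spins are Glassy in the Glassy Phase:\\ the Cavity Field Extremes are Attained on Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the local ground states (LGSs) of the Ising spin glass with Gaussian fields of variance $\sigma_H^2$ on random $z$-regular graphs. Perrupato \emph{et al.} used the cavity method to derive a closed equation for the extreme values of the local fields. It gives an upper bound on the fraction of spins that fluctuate among the LGSs. We prove that this bound is attained site by site, and already by the LGSs whose excitation energy is of order one. The fraction of glassy spins is therefore exactly the spontaneous magnetization of the random field Ising model on the tree. No ansatz for replica symmetry breaking is assumed. As an intermediate result we prove that, in the glassy phase, an energy window of order one contains arbitrarily many LGSs at extensive mutual distance. The results hold at every field strength for $z=3,4$. For $z\ge5$ they hold when $\sigma_H^2\ge z$, a range that contains the critical region.
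\end{abstract}

\maketitle

\section{Introduction}

In a spin glass (SG) with finite connectivity the sites are not equivalent, and one can ask which of them take part in the glassy order. We address this question for the Hamiltonian
\begin{equation}
\cH(\sigma)=-\sum_{(ij)}J_{ij}\sigma_i\sigma_j-\sum_iH_i\sigma_i,\qquad \sigma_i=\pm1,
\end{equation}
on a random $z$-regular graph with $N$ vertices and $z\ge3$. The couplings $J_{ij}=\pm1$ are equiprobable, the fields $H_i$ are centered Gaussians of variance $\sigma_H^2>0$, and all are independent.

The cavity method \cite{MP01,MP03} predicts a zero-temperature transition at a finite field $\hat\sigma_H$ \cite{PRR}. Below it one expects replica symmetry breaking (RSB), with many local ground states (LGSs) at energies of order one above the ground state. Such excitations have been studied numerically \cite{DSP}. Rigorous results on diluted models mostly concern a coarser scale. The M\'ezard--Parisi formula, recently proved for a class of these models \cite{OAI,Panchenko}, fixes the free energy per spin. At large connectivity there are many nearly orthogonal configurations with nearly optimal energy density \cite{ChenPanchenko}. These results do not resolve energies of order one, and they do not say what happens to a given spin.

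The closest work is that of Perrupato, Angelini, Parisi, Ricci-Tersenghi and Rizzo \cite{Perrupato}. They found that the RSB cavity equations close on the largest and smallest values of each cavity field, and deduced that a finite fraction of the spins feel the same field in every LGS. They present the remaining fraction as an upper bound, since the weights of the LGSs might suppress some of the fluctuations that the equation allows. Indeed, an extreme value requires a coordinated choice on all the branches around a site, and it is not clear that any low-lying state makes this choice. In the random field Ising model (RFIM) the extremes are themselves two fixed points of belief propagation \cite{Perugini}. In the SG they are not.

Here we prove that the upper bound is exact. On all but a vanishing fraction of the sites, both extremes are reached within an energy window that does not grow with $N$. The proof works on the finite graph and makes no assumption on the organization of the states.

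Section \ref{sec:extremes} contains the definitions and the main theorem. Section \ref{sec:RFIM} collects the properties of the RFIM recursion, which are proved in appendices \ref{app:fixed} and \ref{app:damped}. In section \ref{sec:valleys} we show that there are many low-lying valleys, leaving the proofs to appendices \ref{app:insert}--\ref{app:valleys}. Section \ref{sec:attain} and appendix \ref{app:attain} go from the valleys to the extremes. Section \ref{sec:critical} deals with the critical region, and section \ref{sec:concl} concludes.

\section{Local ground states and cavity field extremes}
\label{sec:extremes}

Let $\sigma^*$ be the ground state and $d$ the Hamming distance. A configuration is an $R$-LGS if no flip of at most $R$ spins lowers its energy. We write $\Omega_{R,E}$ for the set of $R$-LGSs with $\cH(\sigma)\le\cH(\sigma^*)+E$. The LGSs of the cavity method correspond to taking $R\to\infty$ after $N\to\infty$. We call a spin \emph{glassy} if it takes both signs in $\Omega_{R,E}$.

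Local fields can be measured with a probe. If a term $x\sigma_i$ is added to $\cH$, a state with local field $h$ on site $i$ keeps $\sigma_i=+1$ as long as $x<h$. Let $\Omega^{i,x}_{R,E}$ be the set $\Omega_{R,E}$ of the probed Hamiltonian. The \emph{true extremes} of the local field are
\begin{equation}
\begin{split}
\hat h_i^+&=\sup\{x:\sigma_i=+1\text{ for some }\sigma\in\Omega^{i,x}_{R,E}\},\\
\hat h_i^-&=\inf\{x:\sigma_i=-1\text{ for some }\sigma\in\Omega^{i,x}_{R,E}\}.
\end{split}
\end{equation}
They satisfy $H_i-z\le\hat h_i^-\le\hat h_i^+\le H_i+z$. Lowering $x$ neither destabilizes a state with $\sigma_i=+1$ nor raises its excitation energy, and symmetrically for $\sigma_i=-1$. Hence spin $i$ is glassy if $\hat h_i^-<0<\hat h_i^+$, and is not glassy if $0\notin[\hat h_i^-,\hat h_i^+]$.

Put $c(h)=\max\{-1,\min\{1,h\}\}$. The equation of Ref.~\cite{Perrupato} reads
\begin{equation}
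\label{eq:ext}
\begin{split}
h^\pm_{i\to j}&=H_i+\sum_{k\in\partial i\setminus j}u^\pm_{k\to i},\\
u^+_{i\to j}&=\max\{J_{ij}c(h^+_{i\to j}),J_{ij}c(h^-_{i\to j})\},\\
u^-_{i\to j}&=\min\{J_{ij}c(h^+_{i\to j}),J_{ij}c(h^-_{i\to j})\}.
\end{split}
\end{equation}
Iterate it $n$ times from $u^\pm=\pm1$, and set $h^\pm_{i,n}=H_i+\sum_{j\in\partial i}u^\pm_{j\to i}$. As $N\to\infty$ and then $n\to\infty$, the messages and the fields converge in law to pairs $(u^+,u^-)$ and $(h^+,h^-)$. As in Ref.~\cite{Perrupato} we write
\begin{equation}
p=\Prob(u^+>u^-),\qquad n_{\rm unf}=\Prob(h^-<0<h^+),
\end{equation}
and call a site \emph{unfrozen} if $h^-_{i,n}<0<h^+_{i,n}$. Both quantities are smaller than one, because the fields are unbounded.

From now on $n(R)$ is the largest radius for which a tree-like ball has at most $R$ vertices, and $h_i^\pm=h^\pm_{i,n(R)}$. An $R$-LGS minimizes the energy in such a ball, given the spins outside it. On a tree, $h_i^\pm$ are the largest and smallest fields that these outer spins can induce on $i$. Therefore
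\begin{equation}
\label{eq:sandwich}
h^-_i\le\hat h_i^-\le\hat h_i^+\le h^+_i
\end{equation}
whenever the ball of radius $n(R)+1$ around $i$ is a tree. This is the upper bound of Ref.~\cite{Perrupato}. Our main result is the matching lower bound.

\begin{theorem}
\label{thm:main}
Let $z\in\{3,4\}$, or let $\sigma_H^2\ge z$. Then
\begin{equation}
\label{eq:main}
\lim_{E\to\infty}\limsup_{R\to\infty}\limsup_{N\to\infty}\frac1N\sum_i\E\big|\hat h_i^\pm-h_i^\pm\big|=0 .
\end{equation}
In the same limits, the glassy spins and the unfrozen spins coincide up to a vanishing fraction of the sites, and their density tends to $n_{\rm unf}$.
\end{theorem}

The second statement follows from the first because $h_i^\pm$ have bounded densities at tree-like sites. The order of the limits matters: for a given accuracy, the window $E$ depends neither on $N$ nor on $R$. The result is therefore not produced by metastable states at a higher energy density.

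\section{Random Field Ising Model}
\label{sec:RFIM}

On a tree the signs of the couplings can be gauged away without changing the law of the fields. Equation \eqref{eq:ext} then splits into two copies of the RFIM recursion, with plus and minus boundary conditions \cite{Perrupato}.

Let $M=z-1$. For a law $\nu$ on $[-1,1]$, let $\cT\nu$ be the law of $c(H+u_1+\dots+u_M)$, with independent $u_k\sim\nu$. We write $\bar u(\nu)$ for the mean of $\nu$, $\check\nu$ for its reflection, and $F_\nu(t)=\nu((t,\infty))$. The order $\nu\le\nu'$ means $F_\nu\le F_{\nu'}$. The map $\cT$ is monotone and weakly continuous, and it commutes with the reflection.

The laws $\cT^n\delta_1$ decrease to the largest fixed point $\mu^+$. This is the law of $u^+$, and its reflection is the law of $u^-$. Thus $p>0$ if and only if $\mu^+$ is not symmetric. Moreover $n_{\rm unf}=2\Prob(h^+>0)-1$ is the spontaneous magnetization $m$ of the RFIM on the tree.

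Let $k_\nu$ be the density of $H+u_1+\dots+u_{M-1}$. On $L^2[-1,1]$ define
\begin{equation}
\begin{split}
(K_\nu f)(t)&=M\int_{-1}^1k_\nu(t-s)f(s)\,\dd s,\\
K_{a,b}&=\int_0^1K_{(1-\theta)a+\theta b}\,\dd\theta .
\end{split}
\end{equation}
Using $\int\varphi\,\dd\nu=\varphi(-1)+\int_{-1}^1\varphi'F_\nu$ and differentiating along the segment from $a$ to $b$, we get
\begin{equation}
\label{eq:diff}
F_{\cT b}-F_{\cT a}=K_{a,b}(F_b-F_a)\quad\text{on }[-1,1).
\end{equation}

The operator $K_{\check a,a}$ is self-adjoint and has a positive kernel. Call $\lambda(a)$ its largest eigenvalue. For a symmetric fixed point, $\lambda(a)>1$ is the zero-temperature instability condition of Ref.~\cite{PRR}. For a nonsymmetric fixed point with $a\ge\check a$, Eq.~\eqref{eq:diff} exhibits a positive eigenfunction, so that $\lambda(a)=1$. We shall need the following property.

\medskip
\noindent(U) \emph{Every fixed point $a\ne\mu^+$ with $a\ge\check a$ has $\lambda(a)>1$.}
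\medskip

When $p>0$, it says that all symmetric fixed points are unstable, and that $\mu^+$ is the only nonsymmetric fixed point with $a\ge\check a$.

\begin{proposition}
\label{prop:U}
Property {\rm(U)} holds if $z\in\{3,4\}$ or if $\sigma_H^2\ge z$.
\end{proposition}

The restriction on the parameters is used nowhere else: all our results hold whenever (U) does.

To avoid possible oscillations of $\cT$ we use the damped map
\begin{equation}
\cS\nu=(1-1/z)\,\nu+(1/z)\,\cT\nu ,
\end{equation}
which can be realized on a finite random tree. Start from a half-edge with label $n$. A half-edge with label $k\ge1$ has its label lowered to $k-1$ with probability $1-1/z$. Otherwise it is attached to a new vertex, whose other $M$ half-edges get the label $k-1$. When all labels vanish we have a \emph{damped branch} of order $n$. If its dangling half-edges carry independent messages of law $\nu$, the message it emits has law $\cS^n\nu$.

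\begin{lemma}
\label{lem:amp}
Assume {\rm(U)} and $p>0$. For all $\eta,\xi>0$ there is $n$ such that $\bar u(\cS^n\nu)\ge\bar u(\mu^+)-\xi$ for every law with $\nu\ge\check\nu$ and $\bar u(\nu)\ge\eta$.
\end{lemma}

\section{Avalanches and valleys}
\label{sec:valleys}

The cost of the cheapest extensive excitation is
\begin{equation}
\Gamma_\eta=\min\{\cH(\tau)-\cH(\sigma^*):d(\tau,\sigma^*)\ge\eta N\}.
\end{equation}

\begin{proposition}
\label{prop:gap}
Assume {\rm(U)} and $p>0$. If $\eta_N\to0$ and $E_N\to\infty$, then $\Prob(\Gamma_{\eta_N}\ge E_N)\to0$.
\end{proposition}

The argument rests on avalanches, that is, on the sets of spins that flip when one spin is forced to flip. If $\Gamma_{\eta_N}$ were large, all avalanches would have size $o(N)$ and the cavity fields would be independent. The instability $\lambda>1$ would then produce branching clusters of sites that share the same avalanche. A set of $o(N)$ vertices of a random regular graph is almost a forest, and it has too few branching points to contain these clusters. The count is in the spirit of Burton and Keane \cite{BK}.

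To go from two valleys to many, we take the ground states of randomly perturbed copies of the sample. This device is borrowed from Chatterjee \cite{Chatterjee09,Chatterjee23}. Here the perturbation has size $N^{-1/2}$ per site, so that its energy cost stays bounded.

\begin{theorem}
\label{thm:valleys}
Assume {\rm(U)} and $p>0$. For every $\xi>0$ there is $\eta>0$, and for every $L$ there is $E$, such that the following holds for every $R$. With probability at least $1-\xi-o(1)$, the set $\Omega_{R,E}$ contains $L$ configurations at mutual distance at least $\eta N$.
\end{theorem}

If instead $p=0$, Eq.~\eqref{eq:sandwich} shows that all $R$-LGSs agree outside a fraction of the sites that vanishes as $R\to\infty$.

\section{From the valleys to the extremes}
\label{sec:attain}

Let $\tree_n$ be the random tree made of a root $o$ and $z$ independent damped branches of order $n$. Give it ferromagnetic couplings and Gaussian fields. We write $h_\tree(y)$ for the total field on $o$ when the dangling half-edges of $\tree$ carry the messages $y=(y_k)$. It is continuous and nondecreasing in each $y_k$.

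Suppose that $\tree_n$ is inserted into a sample with $L$ valleys. Each half-edge then receives $L$ messages, one from each valley. If $L$ is very large, some valley pushes in the positive direction on all the half-edges at once. The push may be weak, but by Lemma \ref{lem:amp} the tree amplifies it up to the extreme value.

\begin{lemma}
\label{lem:select}
Assume {\rm(U)} and $p>0$. For all $\eta,\xi>0$ there are $n$ and $L$ with the following property. Let $\pi$ be any law on $[-1,1]^L$ that is invariant under $y\mapsto-y$ and has $\int|y^\alpha-y^\beta|\,\dd\pi\ge\eta$ for $\alpha\ne\beta$. If the half-edges of $\tree_n$ carry independent vectors $(y_k^\alpha)_{\alpha\le L}$ of law $\pi$, then
\begin{equation}
\label{eq:select}
\E\max_{\alpha\le L}h_{\tree_n}(y^\alpha)\ge z\,\bar u(\mu^+)-\xi .
\end{equation}
\end{lemma}

Note that $z\bar u(\mu^+)=\E h^+$. Adapting the selected valley to the inserted tree costs a bounded energy, but the configuration so obtained need not be an $R$-LGS. We therefore let it relax, and show that the relaxation does not reach $o$. This proves Theorem \ref{thm:main}; see appendix \ref{app:attain}.

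\section{Critical behavior}
\label{sec:critical}

Let $\hat\sigma_H=\sup\{\sigma_H:p>0\}$. In appendix \ref{app:damped} we check that $\hat\sigma_H^2>z$ for every $z\ge5$. Theorem \ref{thm:main} thus covers a neighborhood of the critical point at every connectivity. The same estimate gives $\hat\sigma_H\ge(\sqrt{2/\pi}-o(1))z$, in agreement with the large-connectivity expansion \cite{DelBono}. The interval $\sigma_H<\sqrt z$ that we leave out is therefore a vanishing fraction of $(0,\hat\sigma_H)$ at large $z$.

By Theorem \ref{thm:main}, any property of the limit law of $(h^+,h^-)$ is a property of the low-lying LGSs. For $z=3$ and small $\epsilon=\hat\sigma_H-\sigma_H$, the expansion of Ref.~\cite{Perrupato} gives $n_{\rm unf}\approx3.71\,\epsilon^{1/2}$ and $p\approx1.90\,\epsilon^{1/4}$, with exponentially distributed widths $u^+-u^-$. We do not rederive these asymptotics. Our result is that the quantities they describe are the actual density of glassy spins and the actual range of the local fields, and not merely bounds on them.

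\section{Conclusions}
\label{sec:concl}

We have shown that the equation for the extremes identifies the glassy spins exactly. Restricting the LGSs to energies of order one closes none of the open intervals $[h^-,h^+]$. Hence a local message-passing algorithm predicts, up to an arbitrarily small fraction of errors, which spins fluctuate among the low-lying states. It does so without finding any of these states.

Two limitations should be stressed. First, for $z\ge5$ and $\sigma_H^2<z$ we have not proved (U), and there our theorems are conditional on it. Second, we determine which values a local field takes, but not how often it takes them. Two typical valleys may well differ on a much smaller set of spins than the glassy one.

\appendix

\section{Fixed points of the RFIM recursion}
\label{app:fixed}

Here we prove Proposition \ref{prop:U}. Functions on $[-1,1]$ are extended by zero, $(f,g)$ is the $L^2$ product, and $\gamma$ is the density of $H$. We use the Perron--Frobenius theorem: a self-adjoint operator on $L^2[-1,1]$ with a continuous positive kernel has a simple top eigenvalue, whose eigenfunction is the only nonnegative one. If the kernel is an even function of $t-s$, this eigenfunction is even.

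Let $b=\mu^+$, and let $a\ne b$ be a fixed point with $a\ge\check a$. Then $b\ge a\ge\check a\ge\check b$, so $b$ is not symmetric and $\lambda(b)=1$. The function $D=F_b-F_a\ge0$ satisfies $D=K_{a,b}D$. Let $\Lambda$ be the top eigenvalue of the symmetric part of $K_{a,b}$, and $f$ its normalized even eigenfunction, so that $\Lambda=(f,K_{a,b}f)$.

We first show that $\Lambda>1$. Since $(D,K_{a,b}D)=(D,D)$, we have $\Lambda\ge1$. If $\Lambda=1$, then $D$ is proportional to $f$ and hence even. Let $k(t-s)$ be the kernel of $K_{a,b}$, and $k_o$ the odd part of $k$. The identity $D=k*D$ on $[-1,1]$ forces $k_o*D=0$ there, and by analyticity on the whole line. The Fourier transform of $D$ has isolated zeros, so $k_o=0$. This is impossible, because the first moment of $k$ equals $M(M-1)(\bar u(a)+\bar u(b))/2>0$.

\subsection{Connectivities three and four}

The Fourier transform of $k$ is $\tilde\gamma\sum_{j=0}^{M-1}\tilde a^j\tilde b^{M-1-j}$, with $\tilde\gamma>0$. For $M=2$ its real part is the average of the transforms of the kernels of $K_{\check a,a}$ and $K_{\check b,b}$. For $M=3$ it is at most that average, because $2\,\mathrm{Re}(\tilde a\tilde b)\le|\tilde a|^2+|\tilde b|^2$. By Plancherel's identity,
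\begin{equation}
1<\Lambda\le\tfrac12\big(f,(K_{\check a,a}+K_{\check b,b})f\big)\le\tfrac12(\lambda(a)+1).
\end{equation}
Hence $\lambda(a)>1$.

\subsection{Fields with $\sigma_H^2\ge z$}

Call a finite measure on $[-1,1]$ \emph{tilted} if it is either a density $w\ge0$ with $w(t)\ge w(-t)$ for $t\ge0$, or a law with $\nu\ge\check\nu$. We claim that if $\kappa_1,\dots,\kappa_j$ are tilted and $j\le z$, then $g=\gamma*\kappa_1*\dots*\kappa_j$ satisfies
\begin{equation}
\label{eq:tilt}
g(x)\ge g(-x)\qquad\text{for }x\ge0 .
\end{equation}

Split $\gamma$ into $j$ Gaussian factors $\gamma_v$ of variance $v\ge1$. For any nonzero measure $\kappa\ge0$ on $[-1,1]$, the function $\gamma_v*\kappa$ is log-concave. Indeed the second derivative of its logarithm is $-1/v+s^2/v^2$, where $s^2\le1$ is the variance of a law on $[-1,1]$.

If $\kappa$ is tilted, $\gamma_v*\kappa$ also satisfies \eqref{eq:tilt}. For a density this follows from $\gamma_v(x-t)\ge\gamma_v(x+t)$ for $x,t\ge0$. For a law it follows from
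\begin{equation}
\gamma_v*(\nu-\check\nu)=-\big(\gamma_v*(F_\nu-F_{\check\nu})\big)',
\end{equation}
since the function being differentiated is even and log-concave, or zero.

The superlevel sets of $\gamma_v*\kappa$ are therefore intervals with nonnegative midpoints, and $\gamma_v*\kappa$ is a mixture of uniform densities on such intervals. Mixtures of this kind are closed under convolution, because the convolution of two uniform densities is symmetric and unimodal about the sum of their midpoints. They all satisfy \eqref{eq:tilt}, which proves the claim.

Next, $D$ is tilted. Indeed $D=\lim D_n$ with $D_n=F_{\cT^n\delta_1}-F_a$. The function $D_0=1-F_a$ is nondecreasing on $[-1,1)$, hence tilted. By \eqref{eq:diff}, $D_{n+1}$ is the restriction to $[-1,1]$ of an average of convolutions of $\gamma$ with $M$ tilted factors. The claim then gives the induction step.

Now set
\begin{equation}
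P(\nu)=(f,K_\nu f)=M\big(\gamma*f*f*\nu^{*(M-1)}\big)(0).
\end{equation}
Consider a segment $\nu_\theta$ of tilted laws for which $w=F_{\nu_1}-F_{\nu_0}$ is a tilted density. Since $\nu_1-\nu_0=-w'$,
\begin{equation}
\frac{\dd P(\nu_\theta)}{\dd\theta}=-M(M-1)\big(\gamma*f*f*w*\nu_\theta^{*(M-2)}\big)'(0).
\end{equation}
There are $z$ tilted factors, so this derivative is nonpositive by \eqref{eq:tilt}. The argument applies to the segment from $(a+\check a)/2$ to $a$, where $w$ is even, and to the segment from $a$ to $b$, where $w=D$.

Since $P(\check\nu)=P(\nu)$, the average of $P$ over the first segment is $(f,K_{\check a,a}f)$. Its average over the second is $\Lambda$. Hence $\lambda(a)\ge P(a)\ge\Lambda>1$. \qed

\section{The damped iteration}
\label{app:damped}

Laws on $[-1,1]$ carry the weak topology, which is compact and is equivalent to $L^1$ or $L^2$ convergence of $F_\nu$. Let $\cF$ be the compact set of symmetric fixed points, and put $G_\nu=F_{\cT\nu}-F_\nu$.

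\subsection{Symmetric laws}

Consider the bounded functional
\begin{equation}
\Psi(\nu)=\frac1z\E|H+u_1+\dots+u_z|-\frac12\E|u_1+u_2| .
\end{equation}
Along a variation $\delta F=D$, its first derivative is $2\int D(t)G_\nu(-t)\,\dd t$. Its second derivative is $2\int D(t)(K_\nu D-D)(-t)\,\dd t$, which is at most $2z\|D\|_2^2$ because $\|K_\nu\|\le M$.

For symmetric $\nu$ the function $G_\nu$ is odd almost everywhere. Taking $D=G_\nu/z$ we find $\Psi(\cS\nu)\le\Psi(\nu)-\|G_\nu\|_2^2/z$. Therefore
\begin{equation}
\label{eq:lyap}
\sum_{n\ge0}\|G_{\cS^n\nu}\|_2^2\le C
\end{equation}
uniformly over symmetric $\nu$. By compactness, a symmetric law with small $\|G_\nu\|_2$ is close to $\cF$. In particular $\cF$ is not empty.

\subsection{Proof of Lemma \ref{lem:amp}}

Let $f_s$ be the normalized top eigenfunction of $K_s$, for $s$ symmetric. It depends continuously on $s$ in the supremum norm, and it is bounded above and below by positive constants.

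Take $a\in\cF$, so that $\lambda(a)>1$. On $[-1,1)$ the function $F_a$ stays away from $0$ and $1$, and its derivative is negative and bounded away from zero. For small $\varepsilon>0$, therefore, $F_a+\varepsilon f_a$ defines a law $a_\varepsilon$. By \eqref{eq:diff},
\begin{equation}
\label{eq:sub}
F_{\cT a_\varepsilon}-F_a=\varepsilon K_{a,a_\varepsilon}f_a\ge\varepsilon f_a
\end{equation}
if $\varepsilon$ is small enough. Thus $\cS^ka_\varepsilon$ increases to a fixed point $b\ge a_\varepsilon$. This fixed point has $b\ge a\ge\check b$ and a positive mean, so $b=\mu^+$ by (U).

Now fix $\nu$ as in the lemma. Put $\nu_n=\cS^n\nu$, $s_n=\cS^n\big((\nu+\check\nu)/2\big)$ and $D_n=F_{\nu_n}-F_{s_n}\ge0$. Then $D_0\ne0$ and
\begin{equation}
\label{eq:Dn}
D_{n+1}=(1-1/z)D_n+(1/z)K_{s_n,\nu_n}D_n .
\end{equation}
By \eqref{eq:lyap} the laws $s_n$ approach $\cF$ and their increments vanish. Hence $\liminf\lambda(s_n)>1$, and $f_{s_{n+1}}/f_{s_n}\to1$ uniformly.

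Suppose that $\|D_n\|_1\to0$. Then the ratio of the kernels of $K_{s_n,\nu_n}$ and $K_{s_n}$ tends uniformly to one, and \eqref{eq:Dn} gives
\begin{equation}
\frac{(f_{s_{n+1}},D_{n+1})}{(f_{s_n},D_n)}\ge1+\frac{\lambda(s_n)-1}z-o(1).
\end{equation}
This implies exponential growth, a contradiction. So $\|D_n\|_1$ does not tend to zero. Since the kernels are bounded below, there is $\delta>0$ such that $D_n\ge3\delta$ on $[-1,1)$ for infinitely many $n$.

For any law $\nu'$, the function $F_{\cS^n\nu'}$ is the sum of $(1-1/z)^nF_{\nu'}$ and a uniformly Lipschitz function that depends continuously on $\nu'$. This has two consequences. First, along a further subsequence $F_{s_n}$ converges uniformly to $F_a$ for some $a\in\cF$, so $F_{\nu_n}\ge F_a+2\delta$ for arbitrarily large $n$. Second, if such an $n$ is large enough, $F_{\cS^n\nu'}\ge F_a+\delta$ for all $\nu'$ in a neighborhood of $\nu$.

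On that neighborhood $\cS^{n+k}\nu'\ge\cS^ka_\varepsilon$ for small $\varepsilon$ and all $k$, and the right side increases to $\mu^+$. The laws allowed in the lemma form a compact set, which is covered by finitely many such neighborhoods. \qed

\subsection{Location of the critical point}

Equation \eqref{eq:sub} shows, without using (U), that $p>0$ as soon as $\lambda(a)>1$ for some $a\in\cF$. Let $v\le1$ be the second moment of $a$. Testing $K_a$ on a constant and using Jensen's inequality, we get
\begin{equation}
\lambda(a)\ge\frac M{\sigma_H}\sqrt{\frac2\pi}\exp\left(-\frac{2/3+(M-1)v}{2\sigma_H^2}\right).
\end{equation}
Take $\sigma_H^2=z$. For $z\ge7$ the bound is at least $(z-1)\sqrt{2/(\pi ez)}>1.09$, and for $z=6$ it exceeds $1.10$. For $z=5$ we also estimate $v$. With $h=H+u_1+\dots+u_4$, Jensen's inequality gives
\begin{equation}
1-v=\E(1-h^2)_+\ge\tfrac43(10\pi)^{-1/2}e^{-0.42}>0.15,
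\end{equation}
and then $\lambda(a)>1.03$. These bounds are continuous in $\sigma_H$, so $\hat\sigma_H^2>z$ for all $z\ge5$.

\section{Inserting a tree}
\label{app:insert}

We work in the configuration model. It is locally tree-like, it has a number of cycles of each fixed length that is bounded in probability, and it is simple with probability bounded away from zero \cite{Bollobas}. The last fact transfers our results to simple graphs. A \emph{sample} is a graph with its couplings and fields. The construction below is a variant of the usual cavity coupling for regular graphs \cite{MP01,COP}.

Fix a finite family of trees $\tree$ with root $o$, completed to degree $z$ by dangling half-edges. Fix an even number $V$ with $V\ge2|\tree|$ for all of them. The tree $\tree$ and a separate path with $V-|\tree|$ vertices have together $2K=(z-2)V+4$ dangling half-edges. Of these, $K_\tree\le K$ belong to $\tree$.

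Given a sample $X$, cut $K$ distinct oriented edges $(a_k,b_k)$ chosen uniformly at random. Attach $\tree$ to $a_1,\dots,a_{K_\tree}$, and attach the path to the remaining endpoints. Use fresh couplings and fields, and call the result $\tilde X$. The path only serves to make the number of added vertices independent of $\tree$.

Up to relabeling, $(\tilde X,o)$ is within $o(1)$ in total variation of a sample with $V$ more vertices and a uniform marked vertex. To see this, explore the larger graph from two random vertices, following the shapes of $\tree$ and of the path. With high probability the exploration finds these two trees, and their $2K$ outgoing half-edges are paired outside them. Conditionally on this, the partners form a uniform ordered $2K$-tuple, and the other half-edges are uniformly matched. Joining the partners in pairs gives a configuration model with $K$ uniformly chosen oriented edges.

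Finally, a gauge transformation that fixes $o$ makes $\tree$ ferromagnetic. It multiplies the incoming messages by independent uniform signs, and it preserves the law of the fields in $\tree$.

\section{The absence of a large gap}
\label{app:gap}

Here we prove Proposition \ref{prop:gap}. Call \emph{rigid} any sequence of events $\{\Gamma_{\eta_N}\ge E_N\}$ with $\eta_N\to0$ and $E_N\to\infty$. We may assume $\eta_NN\to\infty$. Call a random variable \emph{negligible} if its product with the indicator of any rigid event tends to zero in probability.

Suppose that the Hamiltonian is changed by a term bounded in probability, possibly involving a bounded number of new spins. Up to probability $o(1)$, a rigid event of the old system is then contained in the rigid event of the new system with parameters $3\eta_N$ and $E_N/2$. We use this fact repeatedly.

\subsection{Factorization}

Choose $K\ge2$ random edges of $X$ as above. Let $\Phi(s_1,\dots,s_k)$ be the minimum of $\cH$ subject to $(\sigma_{a_j},\sigma_{b_j})=s_j$ for $j\le k$. Let $\Phi_k(s)$ be the minimum when only the $k$th pair is fixed. For given $s_1,\dots,s_{k-1}$ and for $y\in\mathbb R^2$, put
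\begin{equation}
\begin{split}
\phi_1(y)&=\min_s\,[\Phi(s_1,\dots,s_{k-1},s)-y\cdot s],\\
\phi_2(y)&=\min_s\,[\Phi_k(s)-y\cdot s].
\end{split}
\end{equation}

Let $\tau$ minimize $\cH$ with the first $k-1$ pairs fixed. Its excitation energy is bounded in probability, so on a rigid event $d(\tau,\sigma^*)=o(N)$. The $k$th edge is chosen independently of $\tau$ and $\sigma^*$. Hence the probability that the sample is rigid and that the two minimizing $s$ differ at $y=0$ tends to zero.

A nonzero $y$ amounts to a shift of the two fields $H_{a_k},H_{b_k}$. This shift preserves rigidity, and it changes the law of the disorder by a density with bounded second moment. By the Cauchy--Schwarz inequality, the previous conclusion holds for every fixed $y$.

The gradient of each $\phi_j$ is minus the minimizing $s$. By Fubini's theorem, the integral of $|\nabla(\phi_1-\phi_2)|$ over a fixed square $[-B,B]^2$ is negligible. Both functions are uniformly Lipschitz, so the oscillation of $\phi_1-\phi_2$ on the square is negligible too.

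If $B>z+|H_{a_k}|+|H_{b_k}|$, both minima at the corner $y=Bs$ are attained at $s$. Since $B$ is arbitrary, $\Phi(s_1,\dots,s_{k-1},s)-\Phi_k(s)$ does not depend on $s$, up to a negligible error. By induction, $\Phi(s_1,\dots,s_K)=\sum_k\Phi_k(s_k)+\text{const}$ up to a negligible error.

After the $K$ bonds are cut, the effective energy of their endpoints is therefore
\begin{equation}
\label{eq:fact}
\text{const}-\sum_{k=1}^K\big(h_k\sigma_{a_k}+h_k'\sigma_{b_k}+w_k\sigma_{a_k}\sigma_{b_k}\big)
\end{equation}
up to a negligible error. The coefficients $h_k,h_k',w_k$ depend only on $X$ and on the $k$th edge.

The law of the cut sample is invariant under permutations of its $2K$ dangling half-edges, and so are its rigid events. The coefficient of $\sigma_{a_1}\sigma_{a_2}$ in the effective energy is negligible. By symmetry, so is each $w_k$.

Thus, up to a negligible error, the effective Hamiltonian of the spins of $\tree$ in $\tilde X$ is that of a tree with incoming messages $\pm c(h_k)$. Given $X$, these messages are independent with a common symmetric law $\pi_X$, up to $o(1)$ in total variation.

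\subsection{Rigid samples have few forks}

Let $A_i$ be the set of spins flipped in the lowest configuration with $\sigma_i=-\sigma_i^*$, and let $\delta_i\le2(z+|H_i|)$ be its cost. Call an edge $(ij)$ \emph{active} if $j\in A_i$ and $i\in A_j$. In that case $\delta_i=\delta_j$, and hence $A_i=A_j$, because distinct configurations almost surely have distinct energies.

The active component of $i$ is thus contained in $A_i$. On a rigid event, all but $o(N)$ vertices lie in active components of size at most $\eta_NN$.

For any $\zeta>0$, the expected number of sets of $s\le N/4$ vertices that span at least $(1+\zeta)s$ edges is at most
\begin{equation}
(eN/s)^s\,2^{zs}\,(2s/N)^{(1+\zeta)s}=\big[C(s/N)^\zeta\big]^s .
\end{equation}
The sum over $s\le\eta_NN$ tends to zero. Moreover only $o(N)$ components contain a cycle, since short cycles are few and long cycles require many vertices. So the small components can be turned into a forest by deleting $o(N)$ edges.

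Call a vertex an $r$-\emph{fork} if three otherwise disjoint active paths of length $r$ start from it. For fixed $r$, the deletion affects $o(N)$ forks.

A forest on $N$ vertices has at most $N/r$ vertices with three branches of size at least $r$. Indeed, root each tree and keep the vertices whose subtree has size at least $r$. What is kept has at most $N/r$ leaves, hence at most $N/r$ vertices with two or more children, and these include all the vertices in question. For a uniform vertex $o$ we conclude that
\begin{equation}
\label{eq:few}
\Prob(\text{rigid, and $o$ is an $r$-fork})\le1/r+o(1).
\end{equation}

\subsection{Unstable fixed points have many forks}

Consider a ferromagnetic ball of radius $r$ whose incoming messages are independent with law $a\in\cF$. Let $h_j$ be the cavity field that $j$ sends towards the root, and $x$ the total field on the root. Put $I=(-1+\delta,1-\delta)$.

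Suppose that $|x|<\delta$ and that $h_j\in I$ along a path leaving the root. Then every vertex of the path has total field $x$. Indeed, if the parent of $j$ has total field $x$, it sends to $j$ the cavity field $x-h_j\in(-1,1)$. Both cavity fields on that edge are smaller than the coupling, so fixing either spin forces the other. The whole path is therefore active.

Let $Z_r$ count the descending paths of $r$ vertices that start at a given neighbor of the root and have all $h_j\in I$. Let $K_I$ be the restriction of $K_a$ to $I$. For small $\delta$ its top eigenvalue $\lambda_I$ exceeds one, uniformly on $\cF$, and its eigenfunction is uniformly bounded above and below.

If $q$ is the density of a cavity field, then $\E Z_r=(1,K_I^{r-1}q)$, which lies between two constant multiples of $\lambda_I^r$. For two paths that share exactly $k$ vertices, bound the conditional density of the field at the last shared vertex by $\max\gamma$. This gives
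\begin{equation}
\E Z_r^2\le C\sum_{k=1}^r\lambda_I^k\lambda_I^{2(r-k)}\le C'\lambda_I^{2r}.
\end{equation}
Hence $\Prob(Z_r>0)$ is bounded below uniformly in $r$.

The branches of the root are independent. Given them, $|x|<\delta$ has probability bounded below. So the event that $|x|<\delta$ and that three branches have $Z_r>0$ has probability at least $c_0>0$, uniformly in $r$ and in $a\in\cF$. This event is defined by strict inequalities between continuous functions. For each fixed $r$, its probability is thus at least $c_0/2$ for all incoming laws in a neighborhood of $\cF$.

\subsection{The contradiction}

Suppose that a rigid event of $X$ has probability at least $c_1>0$ along a subsequence, and fix $r>4/(c_0c_1)$. Insert a ball of radius $r$ whose half-edges are continued by independent damped branches of order $n$. Take $n$ uniform in $\{1,\dots,n_0\}$.

By \eqref{eq:fact}, the messages entering the ball are independent with law $\cS^n\pi_X$. By \eqref{eq:lyap}, for large $n_0$ and any $X$, this law lies in the above neighborhood of $\cF$ for at least half of the values of $n$.

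Whether an edge of the ball is active is decided by comparing the energies of finitely many configurations of the inserted tree. Their differences contain fresh Gaussian fields and have bounded densities. The negligible errors therefore change the outcome with probability $o(1)$.

It follows that $\tilde X$ is rigid and $o$ is an $r$-fork with probability at least $c_0c_1/4-o(1)$. This contradicts \eqref{eq:few}. \qed

\section{Many valleys}
\label{app:valleys}

Fix a depth $\rho$. For an oriented edge $e=(a,b)$, consider the branch of depth $\rho$ that hangs from $a$ away from $b$. Fix the spins at depth $\rho+1$ to their values in a configuration $\sigma^\alpha$, compute the cavity field $h$ on $a$, and put $y_e^\alpha=c(h)$. On the $o(N)$ edges whose neighborhood is not a tree we put $y_e^\alpha=0$.

\begin{lemma}
\label{lem:valleys}
Assume {\rm(U)} and $p>0$. For every $\xi>0$ there is $\eta>0$, and for every $L$ there is $E_1$, such that the following holds for every $\rho$. With probability at least $1-\xi-o(1)$ there are $\sigma^1,\dots,\sigma^L$ with excitation energies at most $E_1$ and, for $\alpha\ne\beta$,
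\begin{equation}
d(\sigma^\alpha,\sigma^\beta)\ge2\eta N,\qquad\frac1{zN}\sum_e|y_e^\alpha-y_e^\beta|\ge\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $g^1,\dots,g^{2L}$ be independent copies of the vector of fields. Put $H^\alpha=H\cos\theta+g^\alpha\sin\theta$, with $\sin\theta=t/\sqrt N$. Each $H^\alpha$ has the law of $H$. Let $\sigma^\alpha$ be the ground state for the fields $H^\alpha$.

\emph{Energies.} Since $\E[H|H^\alpha]=H^\alpha\cos\theta$, and since the two ground-state energies have the same mean,
\begin{equation}
\label{eq:energy}
\E[\cH(\sigma^\alpha)-\cH(\sigma^*)]=(1-\cos\theta)\,\E[H^\alpha\!\cdot\sigma^\alpha]\le t^2\sigma_H .
\end{equation}

\emph{Good copies.} By Proposition \ref{prop:gap} and a diagonal argument, there are $\eta_0>0$ and $E_0$ with $\limsup_N\Prob(\Gamma_{3\eta_0}\ge E_0)\le\xi/8$. The flip cost of site $i$ has the form $\delta_i=2|H_i+\psi_i|$, with $\psi_i$ independent of $H_i$. Hence $\Prob(\delta_i<2\kappa)\le\kappa/\sigma_H$.

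Take $\kappa=\xi\eta_0\sigma_H/32$. Call $\alpha$ \emph{good} if, for the fields $H^\alpha$, we have $\Gamma_{3\eta_0}<E_0$ and at most $\eta_0N/4$ sites have $\delta_i<2\kappa$. A copy fails to be good with probability at most $\xi/4+o(1)$. By Markov's inequality, at least $L$ copies are good with probability at least $1-\xi/2-o(1)$.

\emph{Distances.} Condition on everything except $g^\alpha$, and fix $\beta\ne\alpha$. For the fields $H^\alpha$, let $e_{\rm in}$ be the minimum energy within distance $\eta_0N$ of $\sigma^\beta$. Let $e_{\rm out}$ be the minimum energy at distance at least $2\eta_0N$. If $\alpha$ is good and $d(\sigma^\alpha,\sigma^\beta)\le\eta_0N$, then $0\le e_{\rm out}-e_{\rm in}<E_0$.

Write $g^\alpha=\sigma_HY\sigma^\beta/\sqrt N+g^\perp$, where $Y$ is a standard Gaussian independent of $g^\perp$. The difference $e_{\rm out}-e_{\rm in}$ increases with $Y$ at rate at least $2t\sigma_H\eta_0$. The event above therefore has probability at most $E_0/(t\sigma_H\eta_0)$.

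Choose $t$ so that the sum of these probabilities over all pairs is at most $\xi/4$. Then choose $E_1=8Lt^2\sigma_H/\xi$. By \eqref{eq:energy}, with probability at least $1-\xi-o(1)$ we obtain $L$ good copies at mutual distance greater than $\eta_0N$, all with excitation energy at most $E_1$.

\emph{Messages.} First compute the $y_e^\alpha$ with the fields $H^\alpha$. At a tree-like site, $\sigma_i^\alpha\big(H_i^\alpha+\sum_jJ_{ij}y^\alpha_{(j,i)}\big)$ is half the cost of flipping $i$ while optimizing inside a ball. It is thus at least half the flip cost $\delta_i$ of copy $\alpha$.

For two of our good copies, these local fields have opposite signs and moduli at least $\kappa$ on at least $\eta_0N/2-o(N)$ sites. The messages are Lipschitz in the fields. Replacing $H^\alpha$ by $H$ therefore changes the local fields and the messages by $o(1)$ on average. So the average of $|y_e^\alpha-y_e^\beta|$ is at least $\eta_0\kappa/z-o(1)$. It suffices to take $\eta=\frac12\eta_0\min\{1,\kappa/z\}$.
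\end{proof}

A \emph{move} is the flip of a connected set of at most $R$ spins. The energy change of any flip is additive over its connected components. Hence a sequence of moves that lower the energy, continued as long as possible, ends in an $R$-LGS. We call such a sequence a \emph{descent}.

Call a vertex $\kappa$-\emph{soft} if some move containing it changes the energy of some configuration by less than $\kappa$ in modulus. This property depends only on the fields within distance $R-1$ of the vertex. Given the graph and the couplings, it has probability at most $C_R\kappa$, because the fields are Gaussian. Estimates of this kind are standard in the smoothed analysis of local search \cite{ABPW}.

\begin{proof}[Proof of Theorem \ref{thm:valleys}]
Run a descent from each $\sigma^\alpha$ of Lemma \ref{lem:valleys}. It gains at most $E_1$ in total, so it flips at most $RE_1/\kappa$ vertices that are not $\kappa$-soft. Taking $\kappa=N^{-1/2}$, we see that it flips $o(N)$ spins with high probability. The endpoints lie in $\Omega_{R,E_1}$ and are at mutual distance at least $\eta N$.
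\end{proof}

\section{The extremes are attained}
\label{app:attain}

\subsection{Proof of Lemma \ref{lem:select}}

Take $n$ from Lemma \ref{lem:amp} with parameters $\eta/2$ and $\xi/(2z)$. Suppose that \eqref{eq:select} fails for every $L$, for some law $\pi_L$. Pad the vectors with zeros, and let $\pi$ be a weak limit point on $[-1,1]^{\mathbb N}$. This law is symmetric, its coordinates are at mutual $L^1$ distance at least $\eta$, and
\begin{equation}
\label{eq:fail}
\E\sup_\alpha h_{\tree_n}(y^\alpha)\le z\bar u(\mu^+)-\xi .
\end{equation}

By the compactness theorem for Young measures \cite{Ball}, we can pass to a subsequence of the coordinates with the following property. There is a probability kernel $P_y$ on $[-1,1]$ such that $\varphi(y^\alpha)\to\int\varphi\,\dd P_y$ weakly in $L^2(\pi)$, for every continuous $\varphi$. By symmetry $P_{-y}$ is the reflection of $P_y$. Moreover
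\begin{multline}
\int\pi(\dd y)\iint|s-s'|\,P_y(\dd s)P_y(\dd s')\\=\lim_\alpha\lim_\beta\int|y^\alpha-y^\beta|\,\dd\pi\ge\eta .
\end{multline}
Let $t(y)$ be the top of the support of $P_y$, and $\nu$ its law. The bottom of the support has law $\check\nu$. Therefore $\nu\ge\check\nu$ and $\bar u(\nu)\ge\eta/2$.

We claim that, almost surely,
\begin{equation}
\label{eq:top}
\sup_\alpha h_{\tree_n}(y^\alpha)\ge h_{\tree_n}\big((t(y_k))_k\big).
\end{equation}
Condition on the tree and on its fields. If \eqref{eq:top} fails with positive probability, there are rationals $q_k$ such that the event
\begin{equation}
B=\Big\{t(y_k)>q_k\ \forall k,\ \ \sup_\alpha h_{\tree_n}(y^\alpha)<h_{\tree_n}(q)\Big\}
\end{equation}
has positive probability. On $B$, by monotonicity, no $\alpha$ has $y_k^\alpha>q_k$ for all $k$. Hence $\E\big[1_B\prod_k(y_k^\alpha-q_k)_+\big]=0$ for every $\alpha$.

The vectors $y_k$ are independent, and tensor products of bounded weakly convergent sequences converge weakly. These expectations therefore tend to
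\begin{equation}
\E\Big[1_B\prod_k\int(s-q_k)_+P_{y_k}(\dd s)\Big]>0,
\end{equation}
which is absurd. This proves \eqref{eq:top}. The mean of its right side is $z\bar u(\cS^n\nu)\ge z\bar u(\mu^+)-\xi/2$, in contradiction with \eqref{eq:fail}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

If $p=0$ the theorem follows from \eqref{eq:sandwich}, so let $p>0$. By the symmetry $(H,\sigma)\to(-H,-\sigma)$ it is enough to treat $\hat h^+$.

We have $\hat h_i^+\le h_i^+$ at tree-like sites, and the two differ by at most $2z$ at every site. Also $\E h_i^+\to z\bar u(\mu^+)$ as $N\to\infty$ and then $R\to\infty$. It is thus enough to find, for each $\xi>0$, a window $E$ such that for every $R$
\begin{equation}
\label{eq:goal}
\liminf_{N\to\infty}\E\hat h_o^+\ge z\bar u(\mu^+)-C\xi ,
\end{equation}
where $o$ is a uniform vertex and $C$ depends only on $z$.

\emph{Choice of the constants.} Take $\eta$ from Lemma \ref{lem:valleys}, then $n$ and $L$ from Lemma \ref{lem:select}, then $E_1$ from Lemma \ref{lem:valleys}. Build $\tilde X$ by inserting $\tree_n$ into a sample $X$ of size $N-V$. Choose $B$ with $\Prob(|H|+z+\xi>B)\le\xi$, and restrict the probe $x$ at $o$ to the finite grid $\xi\mathbb Z\cap[-B,B]$.

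The probed Hamiltonian of $\tilde X$ differs from the Hamiltonian of $X$ by at most
\begin{equation}
U=K+zV+B+\sum_{v\text{ inserted}}|H_v| .
\end{equation}
Choose $E$ with $\Prob(E_1+2U>E)\le\xi$. None of these constants depends on $R$ or on $\rho$.

\emph{Construction of the states.} Fix $R$, and a depth $\rho$ to be chosen below. Select $\sigma^1,\dots,\sigma^L$ in $X$ by Lemma \ref{lem:valleys}, independently of the insertion. When the selection succeeds, the symmetrized empirical law of the vectors $(y_e^\alpha)_\alpha$ satisfies the hypotheses of Lemma \ref{lem:select}. Up to $o(1)$ in total variation, the half-edges of $\tree_n$ receive independent vectors with this law. Call $h^\alpha$ the resulting fields on $o$.

Let $W$ be the union of $\tree_n$ and of the branches of depth $\rho$ attached to it. With high probability $W$ and any fixed neighborhood of it form a tree. The set $W$ contains the ball of radius $\rho$ around $o$.

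Define $\tau^{\alpha,x}$ to be $+1$ on the inserted path, to equal $\sigma^\alpha$ on the vertices of $X$ outside $W$, and to minimize the probed energy inside $W$. Its excitation energy is at most $E_1+2U$, and $\tau_o^{\alpha,x}=+1$ whenever $h^\alpha>x$. When $E_1+2U\le E$, a descent from $\tau^{\alpha,x}$ ends in $\Omega^{o,x}_{R,E}$.

\emph{The descent does not flip $o$.} Say that two moves touch if they overlap or are adjacent. Since $\tau^{\alpha,x}$ is optimal in $W$, every move of the descent that lies inside $W$ touches an earlier move.

Suppose that $o$ is flipped, and trace the moves backwards from it. We obtain a connected union of moves that joins $o$ to the complement of $W$. This union contains a geodesic of length $\rho$ starting at $o$. On the geodesic, mark the $\ell=\lfloor\rho/2R\rfloor$ vertices at distances $2R,4R,\dots$ from $o$.

A marked vertex that is not $\kappa$-soft belongs to a move that gains at least $\kappa$. Different marked vertices belong to different moves, and the total gain is at most $E$. So at most $E/\kappa$ marked vertices are not soft. If $\ell>2E/\kappa$, at least half of them are soft.

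The softness events of the marked vertices depend on disjoint sets of fields, and they do not involve $\alpha$. For each $x$, the probability that some geodesic has at least $\ell/2$ soft marked vertices is at most
\begin{equation}
zM^\rho\,2^\ell(C_R\kappa)^{\ell/2}+o(1).
\end{equation}
Choose $\kappa$ so small that $2M^{2R}(C_R\kappa)^{1/2}<1$, and then take $\rho$ large. With probability at least $1-\xi-o(1)$, no descent with total gain at most $E$ flips $o$, for any $\alpha$ and any $x$ in the grid.

\emph{Conclusion.} Outside an event of probability $4\xi+o(1)$, take the $\alpha$ that maximizes $h^\alpha$ and the largest grid point $x<h^\alpha$. The descent from $\tau^{\alpha,x}$ ends in a state of $\Omega^{o,x}_{R,E}$ with $\sigma_o=+1$. Hence
\begin{equation}
\hat h_o^+\ge\max_\alpha h^\alpha-\xi .
\end{equation}
Both $\hat h_o^+-H_o$ and $\max_\alpha h^\alpha-H_o$ lie in $[-z,z]$. Taking expectations and using \eqref{eq:select} gives \eqref{eq:goal}. \qed

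\end{document}
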